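# A half-page proof that the Lagrangian elasticity inclusion contains no $T_N$ configuration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorent and Peng proved that the set of $3\times2$ matrices associated with one-dimensional elasticity and its energy contains no $T_4$ configuration when the stress is strictly increasing and strictly convex. We give a self-contained proof that completes one square and computes one derivative. It applies unchanged to $T_N$ for every $N$. In a separate section we show that the rank-one convex hull of this set is nevertheless non-trivial.

## 1. Introduction

Let $I\subset\mathbb R$ be an open interval, let $a\in C^1(I)$, and let $F'=a$. Put

$$
\eta(u,v)=\frac{u^2}{2}+F(v),\qquad
X(u,v)=\begin{pmatrix}u&v\\ a(v)&u\\ u\,a(v)&\eta(u,v)\end{pmatrix},\qquad
\mathcal K=X(\mathbb R\times I).
$$

The inclusion $D\psi\in\mathcal K$ encodes the system $v_t=u_x$, $u_t=a(v)_x$ together with conservation of energy. Kirchheim, Müller and Šverák [KMS, §7] asked about the rank-one geometry of $\mathcal K$.

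We say that matrices $X_1,\dots,X_N$ form a *$T_N$ configuration* if there are matrices $P_j$, rank-one matrices $C_j$ and numbers $\kappa_j>1$ such that

$$
X_j=P_j+\kappa_jC_j,\qquad P_{j+1}=P_j+C_j\qquad (j\in\mathbb Z/N\mathbb Z). \tag{1}
$$

The definition in [LP] also requires that $N\ge4$ and that no two $X_j$ be rank-one connected. We need neither restriction.

**Theorem 1.** *If $a$ is strictly increasing and strictly convex, then $\mathcal K$ contains no $T_N$ configuration, for any $N\geq 2$.*

The main theorem of Lorent and Peng [LP] is the case $N=4$, $I=\mathbb R$, $a\in C^2$.

### Previous proofs

- Lorent and Peng [LP] treat $N=4$ by a long case analysis of dimensions, ranks and signs. They use Székelyhidi's criterion for $T_N$ configurations in $\mathbb R^{2\times2}$ [Sz].
- Johansson and Tione [JT] give a shorter proof for $N=4$ and also settle $N=5$, with $a\in C^1$. They use the characterization of $T_N$ configurations by minors, summation identities for a cubic expression, and a case analysis of the signs of the $C_j$.
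- Krupa and Székelyhidi [KS] treat $N=4$ for a large class of systems through the geometry of shock curves.
- Peng and Vuolo [PV] treat $N\ge6$ under an additional rank condition.
- Krupa [K, §10] excludes $T_N$ for all $N$, for pressures $p=-a\in C^2$ with $p'<0<p''$. (Remark 2 converts between the two sign conventions.) This is the strongest previous result for this system. The proof, which he credits largely to a language model, uses "an exact relative-entropy row reduction, and strict moment inequalities implied by the convexity of the pressure".

### What is new

The exclusion of all $N$ is due to [K]. Our contribution to Theorem 1 is the proof, specifically the identities (4) and (5) below. They write a consequence of the rank-one condition as a square plus a strictly decreasing function of $v$.

Compared with [LP] and [JT], we need no characterization of $T_N$ configurations, no identities for minors and no enumeration of signs. We also dispense with both ingredients quoted above from [K]. The matrices are not row-reduced or normalized, and the moment inequalities are replaced by the sign of one derivative. This comparison rests on the summary of the method given in [K]. We claim no priority for Step 1 below: the barycentre formula is standard (see [Sz], [JT]), and testing at an extreme state is a familiar device.

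Section 3 contains a complementary result that appears to be new. It is not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

Suppose that the matrices $X_j=X(u_j,v_j)$ satisfy (1). Shift the indices cyclically so that $v_1=\max_jv_j$. If all the $v_j$ are equal, arrange also that $u_1=\max_ju_j$.

**Step 1: average around the cycle.** By (1),

$$P_{j+1}=(1-\kappa_j^{-1})P_j+\kappa_j^{-1}X_j .$$

Going once around the cycle expresses $P_1$ as a convex combination of $P_1,X_1,\dots,X_N$ with positive weights. Hence $P_1=\sum_j\lambda_jX_j$, with all $\lambda_j>0$ and $\sum_j\lambda_j=1$. For a function $f(u,v)$, write $f_j=f(u_j,v_j)$ and

$$[f]=\sum_j\lambda_j(f_j-f_1).$$

This is linear in $f$, and the matrix

$$
\begin{pmatrix}[u]&[v]\\ [a]&[u]\\ [ua]&[\eta]\end{pmatrix}=P_1-X_1=-\kappa_1C_1 \tag{2}
$$

has rank one.

The $v_j$ are not all equal. Otherwise the upper minor of (2) would be $[u]^2$, so $[u]=0$. By maximality of $u_1$ all the $u_j$ would then be equal, and (2) would be the zero matrix.

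Thus $[v]<0$. The second column of (2) is therefore non-zero, and the first column is a multiple of it:

$$
[u]=s[v],\qquad [a]=s[u],\qquad [ua]=s[\eta]\qquad\text{for some }s\in\mathbb R. \tag{3}
$$

**Step 2: complete the square.** For a constant $c$ to be chosen, put

$$
z=a(v)-su,\qquad \varphi(v)=a(v)-s^2v,\qquad H(v)=2s^2F(v)-a(v)^2+2c\,\varphi(v).
$$

Expanding $z^2$ gives

$$
z^2+H=2s\,(s\eta-ua)+2c\,\varphi. \tag{4}
$$

By (3) we have $[z]=[\varphi]=[s\eta-ua]=0$. Hence

$$
[H]=-[z^2]=-\sum_j\lambda_j(z_j-z_1)^2-2z_1[z]\le0 .
$$

**Step 3: differentiate.** Let $v_*$ minimize $\varphi$ on the interval $J=[\min_jv_j,\,v_1]$, and choose $c=a(v_*)$. Since $F'=a$,

$$
H'(v)=-2\,\bigl(a(v)-a(v_*)\bigr)\,\varphi'(v). \tag{5}
$$

For $v\in J\setminus\{v_*\}$, both $a(v)-a(v_*)$ and $\varphi'(v)$ have the strict sign of $v-v_*$, because $a$ is strictly increasing and $\varphi$ is strictly convex. So $H$ is strictly decreasing on $J$.

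All $v_j\le v_1$, and at least one inequality is strict. Therefore $[H]>0$, contradicting Step 2. ∎

**Remark 1.** The assumption $a\in C^1$ can be dropped. A convex function is locally Lipschitz, so $H$ is Lipschitz on $J$, and (5) gives $H'<0$ almost everywhere.

**Remark 2.** The theorem also holds when $a$ is strictly increasing and strictly concave. Indeed, $\tilde a(v)=-a(-v)$ is then strictly increasing and strictly convex on $-I$, with primitive $F(-v)$. The corresponding matrices satisfy $\tilde X(-u,-v)=\operatorname{diag}(-1,-1,1)\,X(u,v)$, and left multiplication by an invertible matrix preserves (1).

## 3. A complement: the rank-one convex hull is not trivial

For a compact set $K\subset\mathbb R^{3\times2}$, the hull $K^{rc}$ consists of all $M$ such that $f(M)\le\max_Kf$ for every rank-one convex $f:\mathbb R^{3\times2}\to\mathbb R$. The question of [KMS] that motivated [LP] is whether this hull is trivial for small pieces of $\mathcal K$. The larger polyconvex hull is known to be non-trivial [LP0].

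Theorem 1 might suggest that the rank-one convex hull is trivial. However, its proof only forbids an arm $C_j$ pointing to a state with the largest $v$. Arms pointing towards smaller $v$ do exist, and they can be chained without closing a cycle, in the spirit of Faraco's staircase laminates [F].

**Theorem 2.** *Let $a\in C^2(I)$ satisfy $a'>0$ and $a''>0$. Let $D\subset\mathbb R\times I$ be any closed disc of radius $\rho>0$, and let $K=X(D)$. Then $K^{rc}\not\subset\mathcal K$.*

*Proof.* Let $(u_0,v_0)$ be the centre of $D$, and let $D'$ be the concentric closed disc of radius $\rho/2$. All constants, including those implicit in $\lesssim$ and $\asymp$, depend only on $a$ and $D$. For a matrix $M$, put

$$U(M)=(M_{11},M_{12}),\qquad e(M)=M_{32}-\eta(U(M)).$$

The function $e$ is continuous on $\operatorname{conv}K$ and vanishes on $\mathcal K$.

**(a) Coordinates.** Every $M\in\operatorname{conv}K$ equals $\int X\,d\nu$ for a probability measure $\nu$ on $D$. Write

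$$
M=\begin{pmatrix}u&v\\ A&u\\ uA+\theta&\eta(u,v)+e\end{pmatrix},\qquad A=a(v)+\alpha .
$$

Here $(u,v)$ is the mean of $\nu$, the numbers $\alpha$ and $e$ are the gaps in Jensen's inequality for $a$ and $\eta$, and

$$\theta=\int(\tilde u-u)\bigl(a(\tilde v)-a(v)\bigr)\,d\nu(\tilde u,\tilde v).$$

Let $\sigma^2=\int|(\tilde u,\tilde v)-(u,v)|^2\,d\nu$. Taylor's theorem gives $0\le\alpha\lesssim\sigma^2$ and $|\theta|\lesssim\sigma^2$. Uniform convexity of $\eta$ on $D$ gives $e\gtrsim\sigma^2$. Thus

$$
0\le\alpha\lesssim e,\qquad|\theta|\lesssim e. \tag{6}
$$

**(b) One step.** Suppose that $M\in\operatorname{conv}K$, that $U(M)\in D'$, and that $e=e(M)>0$ is below a sufficiently small constant. We claim that there is $Y\in K$ with $\operatorname{rank}(M-Y)=1$ such that $M^+=(M+Y)/2$ satisfies

$$
|U(M^+)-U(M)|\le C e^{1/3},\qquad e(M^+)\ge 8e. \tag{7}
$$

For $0<r\le\rho/2$, define $s=s(r)$ by

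$$s^2r=A-a(v-r),$$

with a fixed sign chosen so that $s\theta\le0$. Then $s$ is continuous in $r$, and $s^2\gtrsim1$. For $Y=X(u-sr,v-r)$ we have

$$
M-Y=\begin{pmatrix}sr&r\\ s^2r&sr\\ us^2r+sr\,a(v-r)+\theta&\;usr-\tfrac12s^2r^2+\int_{v-r}^va+e\end{pmatrix}.
$$

The first column is $s$ times the second precisely when

$$
e+\frac{|\theta|}{|s|}-\frac{r\alpha}{2}
=\frac r2\bigl(a(v)+a(v-r)\bigr)-\int_{v-r}^va. \tag{8}
$$

By (6), there is a constant $r_0\in(0,\rho/2]$ such that the left side is $\asymp e$ for all $0<r\le r_0$. The right side is the error in the trapezoidal rule. It equals $a''(\xi)r^3/12$ for some $\xi\in[v-r,v]$, so it is $\asymp r^3$. For small $e$, the intermediate value theorem therefore gives a solution of (8) with $r\asymp e^{1/3}$.

For this $r$ we have $s^2\lesssim1+\alpha/r\lesssim1$, so $|U(Y)-U(M)|\lesssim e^{1/3}$. For small $e$ this gives $Y\in K$ and the first inequality in (7). The second follows from uniform convexity of $\eta$:

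$$
e(M^+)=\frac e2+\frac{\eta(U(M))+\eta(U(Y))}{2}-\eta\Bigl(\frac{U(M)+U(Y)}2\Bigr)\gtrsim r^2\asymp e^{2/3},
$$

which exceeds $8e$ for small $e$.

**(c) Iteration.** Fix $\varepsilon>0$ so small that (b) applies whenever $0<e<\varepsilon$, and that $2C\varepsilon^{1/3}\le\rho/2$. For small $\delta>0$, start from

$$M_0^\delta=\tfrac12\bigl(X(u_0+\delta,v_0)+X(u_0-\delta,v_0)\bigr),$$

which has $U=(u_0,v_0)$ and $e=\delta^2/2>0$. Apply $M\mapsto M^+$ repeatedly as long as $e<\varepsilon$.

By (7), $e^{1/3}$ at least doubles at each step. The total displacement of $U$ is therefore at most $2C\varepsilon^{1/3}$, so $U$ stays in $D'$ and (b) remains applicable. After finitely many steps we reach a matrix $M^\delta\in\operatorname{conv}K$ with $e(M^\delta)\ge\varepsilon$.

If $f$ is rank-one convex, then $f(M^+)\le\frac12f(M)+\frac12f(Y)$ at each step. Hence

$$f(M^\delta)\le\max\Bigl\{f(M_0^\delta),\ \max_Kf\Bigr\}.$$

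Since $\operatorname{conv}K$ is compact, $M^\delta$ converges to some $M^*$ along a sequence $\delta\to0$. Also $M_0^\delta\to X(u_0,v_0)\in K$. Finite rank-one convex functions are separately convex, hence continuous. So $f(M^*)\le\max_Kf$ for every such $f$, which means that $M^*\in K^{rc}$. Finally, $e(M^*)\ge\varepsilon$, so $M^*\notin\mathcal K$. ∎

## References

[F] D. Faraco, *Milton's conjecture on the regularity of solutions to isotropic equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003), 889–909.

[JT] C. J. P. Johansson and R. Tione, *$T_5$ configurations and hyperbolic systems*, Commun. Contemp. Math., doi:10.1142/S021919972250081X; arXiv:2208.10979.

[KMS] B. Kirchheim, S. Müller and V. Šverák, *Studying nonlinear PDE by geometry in matrix space*, in Geometric Analysis and Nonlinear Partial Differential Equations, Springer, 2003, 347–395.

[K] S. G. Krupa, *The computational ansatz for convex integration of hyperbolic systems and a resolution of the Strong Trace Conjecture*, arXiv:2609.09353 (2026).

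[KS] S. G. Krupa and L. Székelyhidi Jr., *Nonexistence of $T_4$ configurations for hyperbolic systems and the Liu entropy condition*, arXiv:2211.14239.

[LP0] A. Lorent and G. Peng, *Null Lagrangian measures in subspaces, compensated compactness and conservation laws*, Arch. Ration. Mech. Anal. 234 (2019), 857–910.

[LP] A. Lorent and G. Peng, *On the Rank-1 convex hull of a set arising from a hyperbolic system of Lagrangian elasticity*, Calc. Var. Partial Differential Equations 59 (2020), Paper 156; arXiv:1909.05938.

[PV] G. Peng and A. Vuolo, *Nonexistence of a class of $T_N$ configurations for a hyperbolic system with one entropy*, arXiv:2411.05637.

[Sz] L. Székelyhidi Jr., *Rank-one convex hulls in $\mathbb R^{2\times2}$*, Calc. Var. Partial Differential Equations 22 (2005), 253–281.
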